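# THE EXACT THRESHOLD OF SYNCHRONIZATION FOR IDENTICALLY DRIVEN PARTICLES IN TIME-DEPENDENT POTENTIALS

Claude

*Autonomous unpublished manuscript*

> *Abstract*: We study particles that move on a line with friction $\gamma$ in a time-dependent potential and undergo common random resets $v\to\alpha v+\xi$ at intervals $\tau$. For confining potentials with curvature in $[m,L]$, where $m<0<L$, we find the exact threshold $\tau_*(\alpha,\gamma,L)$ up to which synchronization is guaranteed. If $\tau\le\tau_*$, the particles synchronize exponentially in every such potential, at every noise intensity. If $\tau>\tau_*$, some fixed potential with a periodic force has a positive Lyapunov exponent and does not synchronize. We also determine the supremum of the Lyapunov exponent, which jumps at $\tau_*$ from zero to a positive value. For white noise the corresponding exact condition is $\gamma^2\ge4L$.

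## 1. Introduction

A random force that acts equally on all members of an ensemble can erase the differences between them. Fahy & Hamann [1992] observed this for particles whose velocities are replaced by a common random value at intervals $\tau$. In one dimension they found the contraction rate to leading order in $\tau$. Kaulakys & Vektaris [1995] analyzed the transition through the linearized map. Kaulakys, Ivanauskas & Meškauskas [1996, 1999] considered partial resets together with friction and a time-dependent potential, and located the transition numerically for a driven Duffing oscillator.

The closest rigorous results concern equations without resets. Levi [1988] and Qian *et al.* [1988] showed that the attractor of an overdamped forced pendulum is a circle. Martins [2005] proved that their bound on the friction is optimal for this topological property. Baesens & MacKay [2004] found a partial order preserved by overdamped inertial systems, and order preservation is a known route to synchronization by noise [Flandoli *et al.*, 2017; Butkovsky & Scheutzow, 2020]. In the opposite direction, positive exponents are known for noisy maps with strong expansion [Lian & Stenlund, 2012; Blumenthal *et al.*, 2017], and for an unforced Duffing oscillator in the limit of small friction and noise [Baxendale, 2026].

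Here we give an explicit threshold for the model with friction, partial resets and time dependence, and prove it from both sides without a small parameter. The main step is to construct chaos that persists in the presence of noise, arbitrarily close to the threshold, with an exponent arbitrarily close to the largest that the curvature bounds allow. To our knowledge, neither the sharp threshold nor this extremal exponent was known, for resets or for white noise.

## 2. Models and Results

The particles obey

$$\dot x=v,\qquad \dot v=-\gamma v-V_x(x,t),\qquad v\to\alpha v+\xi_n\ \text{ at } t=n\tau,\ n\ge0. \tag{1}$$

The $\xi_n$ are independent $N(0,\sigma^2)$ variables, common to all particles. We assume $\sigma>0$, $0<\alpha\le1$, $\gamma\ge0$ and $b:=\alpha e^{-\gamma\tau}<1$.

For $m<L$ with $L>0$, let $\mathcal V(m,L)$ be the class of potentials, $C^2$ in $x$ and measurable in $t$, such that

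$$m\le V_{xx}\le L,\qquad \sup_t|V_x(0,t)|<\infty,\qquad xV_x\ge cx^2-C$$

for some $c,C>0$. The letters $c,C$ denote positive constants that may change from line to line.

Let $z_n=\varphi_n(z)$ be the state $(x,v)$ just before the reset at $n\tau$, with $z_0=z$. The Lyapunov exponent is

$$\lambda=\limsup_{n\to\infty}(n\tau)^{-1}\log\|D\varphi_n(z)\|.$$

Tangent vectors, and differences between two particles, solve

$$\Delta\ddot x+\gamma\Delta\dot x+k(t)\Delta x=0,\qquad \Delta v\to\alpha\Delta v,\qquad m\le k(t)\le L. \tag{2}$$

Let $\mathcal M$ be the set of one-step matrices of (2). It is bounded and its members have determinant $b$. Hence, for some $K$, each changes the Euclidean length of a vector by a factor between $e^{-K\tau}$ and $e^{K\tau}$. Define

$$\kappa=\lim_{n\to\infty}\frac1{n\tau}\log\sup_{A_i\in\mathcal M}\|A_n\cdots A_1\|.$$

Always $\lambda\le\kappa$. For constant $k$ the one-step matrix $M_k$ satisfies

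$$\operatorname{tr}M_k=e^{-\gamma\tau/2}\Big[(1+\alpha)\cos\Omega\tau+(1-\alpha)\frac{\gamma\sin\Omega\tau}{2\Omega}\Big],\qquad \Omega=\sqrt{k-\gamma^2/4}. \tag{3}$$

Write its spectral radius as $e^{\tau\lambda_{\rm h}(k)}$. Call $k$ *underdamped* if $M_k$ has nonreal eigenvalues. Such a $k$ is positive, because $M_k$ has nonnegative entries for $k\le0$.

The threshold is

$$\tau_*=\int_{\sqrt{\alpha L}}^{\sqrt{L/\alpha}}\frac{d\rho}{\rho^2-\gamma\rho+L}\quad\text{if }\gamma^2<4L,\qquad \tau_*=\infty\quad\text{if }\gamma^2\ge4L. \tag{4}$$

Without friction it reduces to

$$\tau_*=\frac1{\sqrt L}\arccos\frac{2\sqrt\alpha}{1+\alpha}.$$

**Theorem 1.** *Let $\tau\le\tau_*$ and $V\in\mathcal V(m,L)$. There are $c,C>0$ such that*

$$\mathbb E\|D\varphi_n(z)\|\le C(1+|z|)e^{-cn}\qquad\text{for all } z,n.$$

*For every $z$, almost surely $\lambda\le-c/\tau$. Almost surely the diameter of every bounded ensemble tends to zero exponentially.*

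**Theorem 2.** *Let $(m,L)$ contain an underdamped value, and let $0<\kappa'<\kappa$. There is a potential*

$$V(x,t)=U(x)-xf(t)\in\mathcal V(m,L),$$

*with $U$ and $f$ smooth and $f$ periodic, that has the following properties.*

1. *For every $z$, $\sup_n\mathbb E|z_n|<\infty$.*
2. *For every $z$ and $h\ne0$, almost surely $\liminf (n\tau)^{-1}\log|D\varphi_n(z)h|>\kappa'$.*
3. *There is $d>0$ such that, for every $z\ne z'$, almost surely $|\varphi_n(z)-\varphi_n(z')|>d$ on a set of $n$ of positive lower density.*

Let $\Lambda$ be the least number that bounds $\lambda$ almost surely for every $V\in\mathcal V(m,L)$ and every initial point.

**Corollary.** *Let $m<0$. All potentials in $\mathcal V(m,L)$ synchronize if and only if $\tau\le\tau_*$. Moreover,*

$$\Lambda=\begin{cases}0,&\tau\le\tau_*,\\ \kappa,&\tau>\tau_*,\end{cases}\qquad\text{and}\qquad \kappa\ge\lambda_{\rm h}(m)>0.$$

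*If $m\le-L$, then $\kappa=\lambda_{\rm h}(m)$.*

In particular, for the class $|V_{xx}|\le L$, formulas (3) and (4) give $\Lambda$ in closed form.

### 2.1. The meaning of the threshold

**Lemma 1.** *(a) If $\tau\le\tau_*$, there is a positive solution on $[0,\tau]$ of*

$$\dot\rho=\rho^2-\gamma\rho+L,\qquad \rho(0)=\alpha\rho(\tau). \tag{5}$$

*(b) If $\tau>\tau_*$, the interval $(0,L)$ contains an underdamped value.*

*Proof.* Put $t(r)=\int_{\alpha r}^r(\rho^2-\gamma\rho+L)^{-1}d\rho$.

First let $\gamma^2<4L$. Solutions of the differential equation increase strictly, so (5) requires $\alpha<1$, $\rho(\tau)>0$ and $t(\rho(\tau))=\tau$. For $\alpha<1$ we have $t(0+)=0$, and $t'(r)$ has the sign of $L-\alpha r^2$. The range of $t$ is therefore $(0,\tau_*]$. Thus (5) is solvable exactly when $\tau\le\tau_*$. This includes the case $\alpha=1$, where $\tau_*=0$.

Next let $\gamma^2\ge4L$, and let $r_0>0$ be the smaller root of the quadratic. For $\alpha=1$ take $\rho\equiv r_0$. For $\alpha<1$, the function $t$ runs from $0$ to $\infty$ on $(0,r_0)$. This proves (a).

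For (b), suppose there is no underdamped value in $(0,L)$. Since $\operatorname{tr}M_0=1+b$, continuity gives $\operatorname{tr}M_k\ge2\sqrt b$ on $[0,L]$. The trace (3) is negative when $\Omega\tau=\pi$, so $\Omega\tau<\pi$ at $k=L$. Also, $M_L$ has a positive eigenvalue.

Let $s(t)$ be the position component of the corresponding solution of (2). Its zeros are simple and $\pi/\Omega$ apart, so at most one lies in $[0,\tau]$. Since $s(\tau)$ is a positive multiple of $s(0)$, there is none. Then $-\dot s/s$ solves (5), contradicting $\tau>\tau_*$. ∎

*Proof of the Corollary from the theorems.* For $m<0$, the matrix $M_m$ is nonnegative and its upper left entry exceeds $1$. Hence $\kappa\ge\lambda_{\rm h}(m)>0$.

If $\tau>\tau_*$, apply Lemma 1(b) and Theorem 2. If $\tau\le\tau_*$, Theorem 1 gives synchronization and $\Lambda\le0$, while the potentials $kx^2/2$ with $k\downarrow0$ give $\Lambda\ge0$.

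Finally, if $m\le-L$, then $|k(t)|\le|m|$. The pair $(|\Delta x|,|\Delta v|)$ is then dominated by a solution with $k\equiv m$, so $\kappa=\lambda_{\rm h}(m)$. ∎

### 2.2. Synchronization: proof of Theorem 1

**An invariant order.** We adapt the order of Baesens & MacKay to resets by making it time dependent. Extend the solution of (5) periodically and put $w=v+\rho(t)x$. Then (1) becomes

$$\dot x=-\rho x+w,\qquad \dot w=(\rho-\gamma)w+Lx-V_x(x,t),\qquad w\to\alpha w+\xi_n.$$

In this proof $z=(x,w)$, $|z|=|x|+|w|$, and vectors are ordered componentwise.

The off-diagonal coefficients of the linearization are $1$ and $L-V_{xx}\ge0$. All Jacobian matrices are therefore nonnegative, and common noise preserves the order. The derivative with respect to $\xi_n$ starts from $(0,1)$. Its second component stays above $e^{-\gamma\tau}$ during the step and drives the first component. Consequently,

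$$\partial z_{n+1}/\partial\xi_n\ge c\,(1,1) \tag{6}$$

uniformly in the time, the state and the noise.

**Return to a bounded set.** Confinement allows us to write $V_x=k(x,t)x+O(1)$ with $k_0\le k\le L$, where $k_0>0$ and $\tau\sqrt{k_0}<\pi$. Along any trajectory, the propagator of the linear part is nonnegative and is dominated entrywise by the propagator for $k\equiv k_0$.

The latter decays exponentially, because the energy $v^2+k_0x^2$ of a nonzero solution strictly decreases over two steps. This is clear for $\gamma>0$. For $\gamma=0$ we have $\alpha<1$, and $v$ cannot vanish at two successive resets. Variation of constants now gives $n_0$ and $B>0$ such that, for all $n$,

$$\mathbb E\big(|z_{n+n_0}|\bigm| z_n\big)\le\tfrac12|z_n|+B.$$

**Loss of memory.** We use order coupling, as in Kamihigashi & Stachurski [2012] and Butkovsky & Scheutzow [2020], with the weighting of Hairer & Mattingly [2011].

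Run two copies $z,z'$ in blocks of $n_0$ steps. Use common noise in a block if $z\le z'$ at its start, and independent noise otherwise. Put $S=|z|+|z'|$.

If $S\le8B$, an unordered pair becomes ordered during the block with probability at least some $p_0>0$. Indeed, by (6) it suffices that the last kicks satisfy $\xi\le-A$ and $\xi'\ge A$, for a large fixed $A$, while all earlier kicks lie in $[-1,1]$.

Set $\beta=p_0/(4B)$ and $D=\mathbf 1_{\{z\not\le z'\}}(1+\beta S)$. Starting from an unordered pair, the expectation of $D$ after one block is at most

$$1-\tfrac12p_0+\tfrac12\beta S\quad(S\le8B),\qquad 1+\tfrac34\beta S\quad(S>8B).$$

Both are at most $\theta D$ for a fixed $\theta<1$. Ordered pairs stay ordered, so $\mathbb ED$ decays geometrically.

Let $H_n(z)=\mathbb E(x_n+w_n\mid z_1=z)$. Ordered pairs contribute nonpositively to $H_n(z)-H_n(z')$. The other pairs contribute at most $C\,\mathbb ED$, evaluated at the end of the last complete block. Exchanging the two copies gives the reverse bound, and hence

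$$|H_n(z)-H_n(0)|\le C(1+|z|)e^{-cn}.$$

**Decay of the derivative.** The matrix $\partial z_n/\partial z_1$ is nonnegative, so its norm is comparable to the sum of its entries. By (6),

$$\|D\varphi_n(z)\|\le C\,\partial(x_n+w_n)/\partial\xi_0.$$

Gaussian integration by parts yields

$$\mathbb E\|D\varphi_n(z)\|\le C\sigma^{-2}\,\mathbb E\big[\xi_0\big(H_n(z_1)-H_n(0)\big)\big]\le C(1+|z|)e^{-cn}.$$

The bound on $\lambda$ follows from the Borel–Cantelli lemma.

A bounded ensemble lies in an order interval $[\underline z,\overline z]$ with integer endpoints. Its diameter at step $n$ is at most $|\varphi_n(\overline z)-\varphi_n(\underline z)|$. Integrating the derivative bound along the segment between the endpoints, and applying Borel–Cantelli again, completes the proof. ∎

### 2.3. A criterion for chaos

**Lemma 2.** *Let $V$ be smooth, with $m\le V_{xx}\le L$ and period $T\in\tau\mathbb N$. Let $\Psi$ be the random map over one period. Suppose that, for some norm $\|\cdot\|$ and constants $\Gamma_1,\zeta,B_1>0$, the following hold for all $z$ and all $|h|=1$:*

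*(A) $\|\Psi(z)\|\le\frac12\|z\|+Z$, where $Z\ge0$ depends only on the noise and $\mathbb EZ\le B_1$;*

*(B) $\mathbb E\log|D\Psi(z)h|\ge T(\Gamma_1-\zeta\|z\|)$.*

*If $\Gamma_2:=\Gamma_1-2\zeta B_1>0$, then properties 1 and 3 of Theorem 2 hold, and the lower limit in property 2 is at least $\Gamma_2$.*

*Proof.* Property 1 follows from (A). Summing (A) and using the law of large numbers shows that the time average of $\|z\|$, sampled once per period, has upper limit at most $2B_1$.

The increments of the logarithmic length of a tangent vector are bounded by $KT$. By the martingale law of large numbers, their average differs by $o(1)$ from the average of their conditional expectations. Thus (B) gives growth at rate at least $\Gamma_2$.

For a sufficiently small $d>0$ and all $z\neq z'$,

$$\frac1T\,\mathbb E\log\frac{|\Psi(z)-\Psi(z')|}{|z-z'|}\ge\Gamma_1-\frac{\Gamma_2}2-\zeta\|z\|-(\Gamma_1+K)\mathbf 1_{\{|z-z'|>d\}}.$$

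Indeed, the left side is always at least $-K$. This settles the cases $|z-z'|>d$ and $\|z\|>(\Gamma_1+K)/\zeta$. In the remaining case, for fixed noise, the difference quotient approaches the derivative uniformly as $d\to0$. So (B) and dominated convergence apply.

By (A), the distance between two particles almost surely grows at most linearly. The average of its logarithmic increments therefore has upper limit at most zero. The same martingale argument shows that the distance exceeds $d$ at a set of periods of lower density at least $\Gamma_2/(2\Gamma_1+2K)$. ∎

### 2.4. Chaos: proof of Theorem 2

We alternate a long linear stretching with a folding of fixed duration. Noise makes cancellation of the derivative at a fold unlikely, an idea used by Lian & Stenlund [2012] and Blumenthal *et al.* [2017]. Steps 1–4 carry this out with a restoring force $g(y,t)$ in place of $V_x$. Steps 5 and 6 reproduce it with one fixed potential and an additive drive.

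**Step 1. Two linear blocks.** The theorem of Berger & Wang [1992] states that, for a bounded set of matrices, the maximal exponential growth rate of norms of products equals that of their spectral radii. So some product $P$ of $p$ matrices of $\mathcal M$ has spectral radius $e^{\Gamma p\tau}$ with $\Gamma>\kappa'$. By approximation in $L^1$, we may take its coefficient $k(t)$ to be a step function with values in $(m,L)$.

Since $\det P=b^p<1$, the eigenvalues $\mu,\nu$ of $P$ are real, with

$$|\mu|=e^{\Gamma p\tau}>1,\qquad |\mu\nu|<1.$$

Write $z=z^+u_++z^-u_-$ in the corresponding eigenbasis.

On an interval of underdamped values in $(m,L)$, the eigenvalues of $M_k$ are $\sqrt b\,e^{\pm i\theta(k)}$. The angle $\theta$ is continuous, and it is nonconstant because (3) is a nonconstant entire function of $k$. For large $q$, the function $q\theta$ therefore takes two consecutive multiples of $\pi$. At these points $M_k^q=\pm b^{q/2}I$, with opposite signs. By the intermediate value theorem there is an underdamped $k_1\in(m,L)$ for which $M=M_{k_1}$ and $Q=M^q$ satisfy

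$$(Qu_+)^+=0. \tag{7}$$

Thus $Q$ turns the expanding direction of $P$ into the contracting one. The spectral radius of $M$ is $\sqrt b<1$.

**Step 2. The fold.** For $0<t<\tau$, let $y_h(t)$ be the position component of the solution of (2) with $k\equiv k_1$ and initial vector $h$. Put $s=y_{u_+}$, and let $X(t)$ be the displacement caused by a unit kick at time $0$.

Fix $t_1\in(0,\tau)$ with $s(t_1)X(t_1)\ne0$. Fix $\varepsilon>0$ with $k_1\pm\varepsilon\in(m,L)$. For small $\delta>0$ let $J=[t_1,t_1+\delta]$, and let $G$ be the random map over $q$ steps with restoring force

$$g(y,t)=k_1y+\varepsilon\,\mathbf 1_J(t)\,s(t)\sin\frac{y}{s(t)}.$$

Here $|g_y-k_1|\le\varepsilon$. We claim that, for all $z$ and $|h|=1$,

$$\mathbb P\big(|(DG(z)h)^+|<\delta^{3/2}\big)\le C\delta^{1/4}(1+|z^-|). \tag{8}$$

On $J$, uniformly in $z$ and the noise,

$$y(t)=z^+s(t)+z^-y_{u_-}(t)+\xi_0X(t)+O(\delta^2).$$

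The possibly large coordinate $z^+$ contributes only a constant to the phase $y/s$. Hence

$$y(t)/s(t)=\psi+O\big(\delta(1+|z^-|+|\xi_0|)\big),$$

where $\psi=y(t_1)/s(t_1)$ is Gaussian with a fixed positive variance. Variation of constants in the linearized equation gives

$$(DG(z)h)^+=(Qh)^+-\varepsilon\delta\,\eta\,y_h(t_1)\cos\psi+O\big(\delta^2(1+|z^-|+|\xi_0|)\big). \tag{9}$$

Here $\eta$ is the $+$ coordinate of the image of $(0,1)$ under the linear evolution from $t_1$ to $q\tau$. That evolution is invertible. By (7), the only direction it sends to $\{z^+=0\}$ is that of $(s(t_1),\dot s(t_1))$. Since $s(t_1)\ne0$, we have $\eta\ne0$.

The functional $(Qh)^+$ vanishes only on multiples of $u_+$, and $y_{u_+}(t_1)\ne0$. By compactness,

$$\max\big(|(Qh)^+|,|y_h(t_1)|\big)\ge c\qquad(|h|=1).$$

By Markov's inequality, the error in (9) exceeds $\delta^{3/2}$ with probability at most $C\delta^{1/2}(1+|z^-|)$. If $|(Qh)^+|\ge c$, this proves (8) for small $\delta$. Otherwise $|y_h(t_1)|\ge c$, and we also use

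$$\sup_A\mathbb P(|\cos\psi-A|\le r)\le C\sqrt r$$

with $r=C\delta^{1/2}$. This last bound holds because $\psi$ modulo $2\pi$ has a density bounded independently of its mean. So (8) is proved.

**Step 3. One cycle.** Let $F$ consist of $G$ followed by $n$ repetitions of the linear block $P$, with the noise acting throughout. Its duration is $T_0=(q+np)\tau$.

We have $(DFh)^+=\mu^n(DGh)^+$, and always $|DFh|\ge e^{-KT_0}$. Therefore (8) gives

$$\mathbb E\log|DF(z)h|\ge n\log|\mu|-C|\log\delta|-CT_0\delta^{1/4}(1+|z^-|). \tag{10}$$

To control the size of the state, introduce the norm

$$\|z\|=\vartheta|\mu|^{-n}|z^+|+|z^-|,\qquad \vartheta=\frac1{4+4|(Qu_-)^+|}.$$

By (7) and $|\mu\nu|<1$, for large $n$,

$$\|P^nQz\|\le\tfrac14|z^-|+C|\nu|^n(|z^+|+|z^-|)\le\tfrac12\|z\|.$$

The nonlinear force is bounded. Also, for $0\le j\le n$,

$$\|P^jh\|\le C(|\mu|^{j-n}+|\nu|^j)|h|,$$

and the sum of these coefficients is bounded uniformly in $n$. Adding the contributions of the nonlinear force and of the kicks, we obtain

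$$\|F(z)\|\le\tfrac12\|z\|+Z_0,\qquad \mathbb EZ_0\le B. \tag{11}$$

Here $Z_0$ is a constant plus a weighted sum of the $|\xi_i|$ in the cycle, and $B$ *does not depend on $n$ or $\delta$*.

Since $\|z\|\le C|z|$ uniformly in $n$, we may enlarge $B$ so that it also bounds the expected norm of the noise accumulated over any number of steps with force $k_1y$.

Choose $\zeta>0$ with

$$\Gamma-\zeta(7+9B)>\kappa'. \tag{12}$$

Then fix $\delta$ small, and afterwards $n$ large, so that (10) implies

$$\mathbb E\log|DF(z)h|\ge T_0\big(\Gamma-\zeta(1+\|z\|)\big). \tag{13}$$

**Step 4. One period.** A period consists of a *rest stage* of $n_1$ steps with force $k_1y$, followed by $N$ cycles. Denote its length by $T$, its restoring force by $g(y,t)$, and its map by $\Psi_\infty$. The number $n_1$ is fixed in Step 6, independently of $N$, and satisfies $\|M^j\|\le\frac14$ for all $j\ge n_1$.

By (11),

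$$\|\Psi_\infty(z)\|\le\tfrac14\|z\|+Z_1,\qquad \mathbb EZ_1\le3B, \tag{14}$$

and the expected norm at the start of each cycle is at most $\|z\|+3B$. Apply (13) conditionally to each cycle. The rest stage reduces the logarithmic length by at most $Kn_1\tau$. Taking $N$ so large that $(K+\Gamma)n_1\tau\le\zeta T$, we get

$$\mathbb E\log|D\Psi_\infty(z)h|\ge T\big(\Gamma-\zeta(2+3B+\|z\|)\big). \tag{15}$$

**Step 5. A fixed potential.** We place the successive shapes of $g$ at distant points of the line and let the drive carry the ensemble from one to the next.

For large $R$, partition the period into finitely many intervals $I_j$ of length at most $1/R$. Include all reset times and all discontinuities of $g$ among the endpoints. Let $g_j$ be $g(\cdot,t)$ at the midpoint of $I_j$.

Take a smooth, compactly supported $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and $\sup|y\chi'(y)|$ small. A cutoff that varies slowly in $\log|y|$ has these properties. Define

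$$U'(x)=k_1x+\sum_j\chi\Big(\frac{x-jR^2}{R}\Big)\big[g_j(x-jR^2)-k_1(x-jR^2)\big].$$

For large $R$ the summands have disjoint supports. Since $|g_j(y)-k_1y|\le(L-m)|y|$, the curvature $U''$ is a convex combination of $k_1$ and $g_j'$, up to an error of at most $(L-m)\sup|y\chi'|$. The values $k_1$ and $g_j'$ lie in a fixed compact subset of $(m,L)$. One fixed $\chi$ therefore ensures $m\le U''\le L$. Also $|U'(x)-k_1x|\le CR$, so $U$ is confining.

Choose a smooth $T$-periodic function $r(t)$ that equals $jR^2$ on $I_j$, except on a set of *transfer times* of total length at most $1/R$. Arrange that $\dot r=0$ at all resets, and put

$$f=\ddot r+\gamma\dot r+U'(r).$$

For $V=U-xf$, the variable $y=x-r(t)$ obeys (1), with the same resets and with restoring force

$$g_R(y,t)=U'(r(t)+y)-U'(r(t)).$$

This change of variable leaves differences and tangent vectors unchanged. The new force has two properties.

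(i) $g_R(0,t)=0$, $m\le\partial_yg_R\le L$ and $|g_R-k_1y|\le CR$, with $C$ independent of $n_1,N,R$.

(ii) At times in $I_j$ that are not transfer times, $g_R=g_j$ for $|y|\le R$. During the rest stage this holds for $|y|\le R^2/2$.

Let $\Psi_R$ be the period map in the variable $y$.

**Step 6. Verification of (A) and (B).** Write $|\xi|=\sum|\xi_i|$, summed over the period. By (i) and the exponential decay of $M^j$,

$$\|\Psi_R(z)\|\le\tfrac14\|z\|+C_0(R+|\xi|). \tag{16}$$

Consider also the auxiliary system with force $g_j$ on $I_j$, and call its period map $\widetilde\Psi$. It has the same linear part as $g$. Its nonlinear part acts at the same times and has the same bound. It therefore satisfies (11) and (14). By (11), its trajectory obeys

$$|\tilde y(t)|\le\begin{cases}C_1(\|z\|+|\xi|)&\text{during the rest stage},\\ C_1(\|M^{n_1}z\|+1+|\xi|)&\text{afterwards}.\end{cases}$$

The constants $C_0,C_1$ come from geometric sums and do not depend on $n_1,N,R$. Fix $n_1$ so that

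$$\|M^j\|\le\min\Big(\frac14,\frac1{32C_0C_1}\Big)\qquad(j\ge n_1).$$

Then fix $N$ as in Step 4. For large $R$ there are three cases.

- If $|\xi|\ge\sqrt R$, we use (16) as it stands.
- If $|\xi|<\sqrt R$ and $\|z\|\ge8C_0R$, then (16) gives $\|\Psi_R(z)\|\le\frac12\|z\|$.
- If $|\xi|<\sqrt R$ and $\|z\|<8C_0R$, the auxiliary trajectory stays in the region described in (ii). Along it the two forces differ only at transfer times, and then by at most $C|\tilde y|$. Gronwall's inequality gives
$$\|\Psi_R(z)-\widetilde\Psi(z)\|\le C_TR^{-1}(\|z\|+1+|\xi|)\le\tfrac14\|z\|+1.$$

Together with (14), these cases establish (A) with

$$Z=Z_1+1+C_0(R+|\xi|)\mathbf 1_{\{|\xi|\ge\sqrt R\}}.$$

The tails of $|\xi|$ are Gaussian, so $\mathbb EZ\le B_1:=3B+2$ for large $R$.

For (B), fix the noise and a bounded set of initial points. By (i), the trajectories are bounded uniformly in $R$. On bounded sets of $y$, we have $g_R\to g$ and $\partial_yg_R\to\partial_yg$, uniformly in $y$ and in $L^1$ in time. Gronwall's inequality then shows that $D\Psi_R\to D\Psi_\infty$ uniformly on the given set.

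All the logarithms involved are bounded by $KT$. Dominated convergence and (15) therefore give (B) for large $R$, with $\Gamma_1=\Gamma-\zeta(3+3B)$, on the ball $\|z\|\le(\Gamma+K)/\zeta$. Outside this ball, (B) follows from the lower bound $-KT$.

Finally, $\Gamma_1-2\zeta B_1=\Gamma-\zeta(7+9B)>\kappa'$ by (12). Lemma 2 completes the proof. ∎

### 2.5. White noise

**Theorem 3.** *Consider $\ddot x+\gamma\dot x+V_x=\sigma\dot W$ with $\gamma,\sigma>0$, and define $\kappa$ with $\alpha=1$. If $\gamma^2\ge4L$, the conclusions of Theorem 1 hold. If $\gamma^2<4L$ and $\kappa>0$, the conclusions of Theorem 2 hold. In particular, for $m<0$, all potentials in $\mathcal V(m,L)$ synchronize if and only if $\gamma^2\ge4L$.*

*Proof.* Take any step $\tau$. Equation (2) is unchanged, with $\alpha=1$, and every $k>\gamma^2/4$ with $\Omega\tau\notin\pi\mathbb Z$ is underdamped. The form of the noise entered the proofs in three places.

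First, in the pathwise estimates, replace $|\xi_n|$ by $\sigma\sup_{0\le t\le\tau}|W(n\tau+t)-W(n\tau)|$. These variables are independent and have Gaussian tails.

Second, in Section 2.2, decompose $W$ on each step into a linear function with Gaussian slope $\xi_n$ and an independent Brownian bridge. The slope acts as a constant force on $w$, so (6) and the integration by parts remain valid. In the ordering event, require also that the bridges be bounded by $1$.

Third, in Step 2, replace $\xi_0X(t)$ by the linear response of the position to $W$. This response is $C^1$ in $t$, with derivative bounded by $C\sup_{[0,\tau]}|W|$. At $t_1$ it is Gaussian with positive variance. These are the only properties used there. ∎

Theorem 3 also covers uniformly convex potentials, $m>0$. For these, a classical way to prove convergence of trajectories is to show that (2) is stable for every admissible $k(t)$, that is, $\kappa<0$. Haraux [2019] remarked that optimality for this linear problem does not by itself imply optimality for the nonlinear one.

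With noise, the implication holds apart from the borderline $\kappa=0$. Indeed, if $m>0$ and $\gamma^2\ge4L$, the comparison in Section 2.2 gives $\kappa<0$. So $\kappa>0$ forces $\gamma^2<4L$, and Theorem 3 yields chaos in a periodically forced, uniformly convex potential.

### 2.6. The rate in thermal equilibrium

For a fixed potential without friction, the rate of synchronization has an explicit bound throughout the range $\tau\le\tau_*$.

**Proposition.** *Let $\gamma=0$ and $\tau\le\tau_*$, and let $V\in\mathcal V(m,L)$ be independent of time. Let $\langle\cdot\rangle$ denote the Gibbs average at temperature $\Theta=\sigma^2/(1-\alpha^2)$. For almost every initial point, almost surely*

$$\lambda\le\lambda_{\rm h}(\bar k)<0,\qquad \bar k=\langle V''\rangle=\langle V'^2\rangle/\Theta.$$

*Harmonic potentials attain equality.*

*Proof.* The Gibbs measure is preserved by the flow and by the resets. By Theorem 1 it is the only stationary law, so it is ergodic. Start from it. The subadditive ergodic theorem gives $\lambda=\lim(n\tau)^{-1}\mathbb E\log\|D\varphi_n\|$. Integration by parts gives the identity for $\bar k$, and so $0<\bar k\le L$.

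Take the tangent vector $(\Delta x,\Delta v)=(1,0)$. It is interior to the positive quadrant of Section 2.2, so the length of its image is comparable to $\|D\varphi_n\|$. The ratio $\omega=-\Delta v/\Delta x$ satisfies

$$\dot\omega=\omega^2+V''(x(t)),\qquad \omega\to\alpha\omega,\qquad -\sqrt{|m|}\le\omega\le\rho.$$

Thus $\log\|D\varphi_n\|=-\int_0^{n\tau}\omega\,dt+O(1)$. By Jensen's inequality,

$$\frac d{dt}\mathbb E\omega\ge(\mathbb E\omega)^2+\bar k.$$

Hence $\mathbb E\omega$ dominates the corresponding ratio for the potential $\bar kx^2/2$. The exponent of that potential is $\lambda_{\rm h}(\bar k)$, which is negative by Theorem 1. ∎

As $\tau\to0$, formula (3) gives

$$\lambda_{\rm h}(\bar k)\sim-\frac{1+\alpha}{1-\alpha}\,\frac{\tau\langle V'^2\rangle}{2\Theta}.$$

At $\alpha=0$ this expression is the short-time rate of Fahy & Hamann.

## 3. Conclusions

Among nonconvex time-dependent potentials of bounded curvature, common noise guarantees synchronization exactly up to the time $\tau_*$ of (4). At that time the stiffest admissible harmonic well is critically damped by the friction and the resets together. The threshold depends neither on the noise intensity nor on the size of the negative curvature bound. Immediately beyond it, periodically forced systems come arbitrarily close to the largest growth rate permitted by the linearized equation.

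The threshold belongs to the class, and an individual potential may go on synchronizing beyond it. The drive constructed in Theorem 2 is periodic but not sinusoidal. For the Duffing potential $x^4-x^2-ax\sin\omega t$, Theorem 1 applies to all $a$ and $\omega$ once the quartic part is continued quadratically beyond $|x|=x_0\ge1$, with $L=12x_0^2-2$. Unbounded curvature and complete resets ($\alpha=0$) are not treated here.
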